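\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand\mc{\mathcal}
\newcommand\Ex{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of dynamic concentration in random greedy hypergraph matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\parskip 1ex

\maketitle

\begin{abstract}
Fix $r \ge 2$ and run the random greedy matching algorithm on an $r$-uniform,
$D$-regular hypergraph with $N$ vertices, no two of which lie in more than $L$
common edges. For $L = D/(\log N)^{\omega(1)}$, Bennett and Bohman used the
critical interval method to show that the degrees and the number of edges follow
their expected trajectories until only a proportion $(L/D)^{\frac{1}{2(r-1)}+o(1)}$
of the vertices is unsaturated. We give a short proof of their theorem, with
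smaller error terms, by applying Markov's inequality to a sum of hyperbolic
cosines. A variant with squares shows directly that the expected proportion of
vertices left unsaturated is $O((L/D)^{1/r})$, whatever the value of $N$.
\end{abstract}

\section{Introduction}

Fix an integer $r \ge 2$. Throughout, $\mc{H}$ is an $r$-uniform hypergraph on a
set $V$ of $N$ vertices in which each vertex lies in exactly $D \ge 1$ edges and
each pair of vertices lies in at most $L$ edges. The random greedy matching
algorithm starts from $V(0)=V$. Given $V(i)$, it picks a uniformly random edge
$E_{i+1}$ of the induced hypergraph $\mc{H}(i) = \mc{H}[V(i)]$ and sets
$V(i+1) = V(i) \setminus E_{i+1}$. It stops at the first step $M$ at which no edge
is available. The matching $E_1, \dots, E_M$ misses a proportion
\[ X = 1 - Mr/N \]
of the vertices. Random greedy packing of partial Steiner systems, and in
particular random triangle removal, are instances of this process.

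Write $Q(i)$ for the number of edges of $\mc{H}(i)$, write $d_v(i)$ for the degree
of $v$ in $\mc{H}(i)$, and put $p = 1 - ir/N$. If $V(i)$ were a random set of
density $p$, we would expect
\begin{equation}
\label{eq:loose}
Q(i) \approx NDp^r/r \qquad \text{and} \qquad d_v(i) \approx Dp^{r-1}.
\end{equation}
The main theorem of Bennett and Bohman \cite[Theorem~2.1]{bb} establishes
(\ref{eq:loose}), with explicit errors, until $Dp^{r-1}$ is within a
polylogarithmic factor of $\sqrt{LD}$. The purpose of this note is to give a
simple proof of that theorem, in the slightly stronger form of
Theorem~\ref{thm:main} below. It has the following consequence.

\begin{theorem}[Bennett and Bohman \cite{bb}]
\label{thm:X}
If $L = D/(\log N)^{\omega(1)}$ then, with high probability as $N \to \infty$,
\[ X \le \left( \frac{L}{D} \right)^{\frac{1}{2(r-1)} + o(1)}. \]
\end{theorem}

\noindent
If one wants only a bound on $X$, there is an even quicker route, and it gives more.

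\begin{theorem}
\label{thm:mean}
We have $\Ex[X] = O\big( (L/D)^{1/r} \big)$, where the implied constant depends
only on $r$.
\end{theorem}

\noindent
Since $r \le 2(r-1)$, Theorem~\ref{thm:mean} and Markov's inequality give the
conclusion of Theorem~\ref{thm:X} whenever $L = o(D)$. For $r \ge 3$ the exponent
is better than the one identified in \cite{bb} as a natural barrier.

Spencer \cite{joel} and R\"odl and Thoma \cite{rt} proved that $X = o(1)$ with high
probability when $L = o(D)$, and Wormald \cite{nick} obtained a polynomial bound
by the differential equations method. The proof in \cite{bb} extends the critical
interval argument that Bohman, Frieze and Lubetzky \cite{bfl} gave for triangle
removal. The closest simplification that we know of is due to Bennett and Frieze
\cite{bf} (see \cite{bd} for the case of graphs). It avoids critical intervals and
allows $r$ to grow, but it loses a factor $p^{-10r}$ in the error and stops at
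$p = (L/D)^{1/(100r)}$.

Sharper results are known for special hypergraphs. The exponent of $X$ was
determined for triangle removal in \cite{bfl2}, and for random greedy packing in
general by Joos and K\"uhn \cite{jk}. The leading constant was recently found by
OpenAI \cite{oai} for triangles and by Keevash \cite{peter} for a wide class of
removal processes. Keevash's underlying matching theorem assumes few short cycles
and a stability condition, so it does not cover the present setting. For the mere
existence of a large matching, Vu \cite{van} reached the exponent $1/(r-1)$ with a
semi-random algorithm.

We take from \cite{bfl,bb} the choice of variables, the formulas for their
expected changes, and the observation that errors in the degrees affect $Q$ only
to second order. What we add is a symmetric way of writing the drift of the
degrees, identity (\ref{eq:key}), whose main term cannot increase an even convex
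potential. This does away with the critical intervals, the supermartingales
restarted at every step, the growing error function for the degrees, and the
separate treatment of upper and lower bounds. The hyperbolic cosine is a
well-known potential in balancing problems; see Spencer \cite{games} and Peres,
Talwar and Wieder \cite{ptw}.

Section~\ref{sec:dyn} states the dynamic concentration theorem and
Section~\ref{sec:proof} contains its complete proof. Section~\ref{sec:mean}, which
uses nothing from that proof except (\ref{eq:key}), proves Theorem~\ref{thm:mean}.

\section{Dynamic Concentration}
\label{sec:dyn}

Our error bounds are
\[ f = \sqrt{6rLD \log N} \qquad \text{and} \qquad g = 30 r N L p^{2-r} \log N. \]
Let $T$ be the first step $i$ at which one of the inequalities
\begin{equation}
\label{eq:good}
\left| d_v(i) - Dp^{r-1} \right| \le f \quad (v \in V(i)), \qquad\quad
\left| Q(i) - \frac{ND}{r} p^r \right| \le g
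\end{equation}
fails, and let $T = M$ if there is no such step.

\begin{theorem}
\label{thm:main}
There is a constant $C = C(r)$ such that, with high probability as $N \to \infty$,
\[ N - Tr \le N \left( \frac{Cf}{D} \right)^{\frac{1}{r-1}}
 = O\left( N \left( \frac{L \log N}{D} \right)^{\frac{1}{2(r-1)}} \right). \]
\end{theorem}

\noindent
Theorem~2.1 of \cite{bb} assumes $L = o(D/\log^5 N)$, allows the larger errors
$e_d = f \cdot (1 - r\log p)$ and $e_q = 3rg \cdot (1 - r \log p)^2$, and has
$\log^5 N$ in place of $\log N$ in its conclusion. It is therefore contained in
Theorem~\ref{thm:main}. As $T \le M$, Theorem~\ref{thm:X} follows as well.

\section{Proof}
\label{sec:proof}

Here is the idea. Let $y_v$ be the deviation of $d_v$ from its trajectory. Up to
a small error, the drift of $y_v$ turns out to be $-\sum_u w_{uv}(y_u + y_v)$,
where the weights $w_{uv}$ are nonnegative and symmetric. At a vertex where
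$|y_v|$ is largest, no term of this drift points away from zero. To exploit this
in the presence of random fluctuations, we replace the maximum by
$\sum_v \cosh(\lambda y_v)$.

We write $\Delta Z(i) = Z(i+1) - Z(i)$, and $a = b \pm c$ means $|a-b| \le c$.
The $\sigma$-field $\mc{F}_i$ records the first $i$ steps, and we often omit the
argument $i$. Constants in $O(\cdot)$ depend only on $r$. When all the weights
vanish, the next lemma is the usual exponential moment bound for martingales
(compare \cite{freedman}).

\begin{lemma}
\label{lem:cosh}
Let $\tau$ be a stopping time bounded by an integer $j$. For $i \le \tau$, let
finite sets $I(0) \supseteq I(1) \supseteq \cdots$ and real numbers $y_v(i)$,
$v \in I(i)$, be adapted to $(\mc{F}_i)$, with $y_v(0)=0$. Suppose that for
$i < \tau$ there are random variables $h_v$, $v \in I(i)$, such that
$\Delta y_v = h_v$ whenever $v \in I(i+1)$, and
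\[ |h_v| \le \frac{1}{\lambda}, \qquad
\Ex[h_v \mid \mc{F}_i] = - \sum_{u \in I(i)} w_{uv}(y_u + y_v) \pm \alpha_i, \qquad
\Ex[h_v^2 \mid \mc{F}_i] \le \beta_i. \]
Here $\lambda, \alpha_i, \beta_i > 0$ are deterministic, while the weights
$w_{uv} = w_{vu} \ge 0$ may depend on $\mc{F}_i$. Then for every $a>0$,
\[ \Pr\big( |y_v(\tau)| \ge a \text{ for some } v \in I(\tau) \big) \le
2|I(0)| \exp\Big( -\lambda a + \sum_{i<j} (\lambda \alpha_i + \lambda^2 \beta_i) \Big). \]
\end{lemma}

\begin{proof}
Let $\Phi(i) = \sum_{v \in I(i)} \cosh(\lambda y_v)$. For $|h| \le 1$ we have
$e^h \le 1 + h + h^2$, and so $\cosh(y+h) \le (1+h^2)\cosh y + h \sinh y$. Removing
an index only decreases $\Phi$, and $|\sinh| \le \cosh$. Hence, for $i<\tau$,
\[ \Ex[\Phi(i+1) \mid \mc{F}_i] \le (1 + \lambda\alpha_i + \lambda^2\beta_i)\Phi(i)
 - \lambda \sum_{u,v} w_{uv}(y_u+y_v) \sinh(\lambda y_v). \]
By symmetry, the last sum equals
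\[ \frac12 \sum_{u,v} w_{uv} (y_u+y_v)\big( \sinh(\lambda y_u) + \sinh(\lambda y_v) \big). \]
Every term here is nonnegative, because $\sinh$ is odd and increasing. Therefore
$\Ex[\Phi(\tau)] \le |I(0)| \prod_{i<j} (1 + \lambda\alpha_i + \lambda^2\beta_i)$.
On the event in question $\Phi(\tau) \ge e^{\lambda a}/2$, so Markov's inequality
finishes the proof.
\end{proof}

We apply the lemma first to the degrees and then to their average. Put
\[ n = |V(i)| = Np, \qquad z = Dp^{r-1}, \qquad y_v = d_v - z, \qquad
 \bar y = \frac1n \sum_{v \in V(i)} y_v. \]
Since $Q = n(z + \bar y)/r$, the inequalities (\ref{eq:good}) read
\begin{equation}
\label{eq:good2}
|y_v| \le f \quad (v \in V(i)), \qquad\quad |\bar y| \le 5rf^2/z.
\end{equation}
Let $C$ be large in terms of $r$. We may assume $D \ge Cf$, as otherwise the
theorem is trivial. Let $m \le N/r$ be the largest integer with $z(m) \ge Cf$. We
must show that $T > m$ with high probability. If (\ref{eq:good2}) holds at a step
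$i \le m$, then all degrees are positive and the process continues. So if
$T \le m$, then (\ref{eq:good2}) fails at step $T$.

From now on $i < \min(T,m)$. Summing the pair degrees at a vertex of $\mc{H}$
gives $(r-1)D \le NL$. Together with $f \le D$, this shows that
\begin{equation}
\label{eq:L}
\frac{(r-1)z}{n} \le L = \frac{f^2}{6rD\log N} = o(f).
\end{equation}
In particular $n \to \infty$. Let $s = -\Delta z$. From
$z(i+1) = z(1-r/n)^{r-1}$, (\ref{eq:L}) and $|\bar y| \le f \le z/C$ we get
\begin{equation}
\label{eq:s}
s = \frac{r(r-1)z}{n} + O\left(\frac{z}{n^2}\right), \qquad 0 < s \le rL, \qquad
\frac{2}{3Q} \le \frac{r}{nz} \le \Delta(1/z).
\end{equation}

\subsection{Vertex degrees}

Let $d_{uv}$ be the number of edges of $\mc{H}(i)$ containing both $u$ and $v$,
with $d_{vv}=0$. For $v \in V(i)$ and $E \in \mc{H}(i)$, let $\xi_v(E)$ count the
edges of $\mc{H}(i)$ that contain $v$ and meet $E \setminus \{v\}$. Then
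$0 \le \xi_v(E) \le rL$, and if $v \notin E$ then selecting $E$ lowers $d_v$ by
$\xi_v(E)$.

An edge $A \ni v$ is counted in $\xi_v(E)$ for
$\sum_{u \in A \setminus \{v\}} d_u + O(L)$ choices of $E$. Now write
$d_u = (y_u + y_v) + (z - y_v)$ and use $\sum_u d_{uv} = (r-1)(z+y_v)$. This gives
the identity on which everything rests:
\begin{equation}
\label{eq:key}
\begin{split}
\sum_{E} \xi_v(E) & = \sum_u d_{uv} d_u + O(Ld_v) \\
& = \sum_u d_{uv}(y_u + y_v) + (r-1)(z^2 - y_v^2) + O(Ld_v).
\end{split}
\end{equation}
Its derivation uses neither (\ref{eq:good2}) nor the particular value of $z$.

Take $I(i) = V(i)$ and $h_v = s - \xi$, where $\xi = \xi_v(E_{i+1})$. Then
$|h_v| \le rL$. By (\ref{eq:good2})--(\ref{eq:s}) and $LD \le f^2$,
\[ Qs = (r-1)z(z+\bar y) + O(z^2/n) = (r-1)z^2 + O(f^2). \]
Subtracting (\ref{eq:key}) and dividing by $Q$, we obtain a drift of the required form:
\[ \Ex[h_v \mid \mc{F}_i] = - \sum_u \frac{d_{uv}}{Q} (y_u + y_v) + O\left( \frac{f^2}{Q} \right). \]
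The whole right side is $O(fz/Q) = O(s/C)$. Thus
$\Ex[\xi \mid \mc{F}_i] = (1 + O(1/C))s \ge s/2$, and so
\[ \Ex[h_v^2 \mid \mc{F}_i] \le \Ex[\xi^2 \mid \mc{F}_i] \le (1+O(1/C))\, rLs. \]

We may therefore take $\alpha_i = O(f^2)\Delta(1/z)$ and
$\beta_i = (1+O(1/C))rLs$. Both sums telescope:
\[ \sum_{i<m} \alpha_i = O\left( \frac{f^2}{z(m)} \right) = O(f/C), \qquad
 \sum_{i<m} \beta_i \le (1+O(1/C))\, rLD. \]
Let $\lambda = 3(\log N)/f$, so that $\lambda rL = f/(2D) \le 1$ and
$\lambda^2 rLD = \frac32 \log N$. Apply Lemma~\ref{lem:cosh} with $j=m$,
$\tau = \min(T,m)$ and $a = f$. The probability that $T \le m$ and some degree
violates (\ref{eq:good2}) at step $T$ is at most
\[ 2N \cdot N^{-3 + 3/2 + O(1/C)}, \]
which is $o(1)$ when $C$ is large enough.

\subsection{Number of edges}

Selecting $E = E_{i+1}$ destroys $\sum_{v \in E} d_v + O(L)$ edges. Also
$\Delta(nz) = -rz - (n-r)s = -r^2z + O(L)$, by (\ref{eq:L}) and (\ref{eq:s}). So
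$n \bar y = rQ - nz$ changes by $-r\sum_{v \in E} y_v + O(L)$, which is to say that
\[ h := \Delta \bar y = \frac{r}{n-r} \Big( \bar y - \sum_{v \in E} y_v + O(L) \Big). \]
Each vertex $v$ lies in $E$ with probability $(z+y_v)/Q$, and hence
\[ \Ex\Big[ \sum_{v \in E} y_v \,\Big|\, \mc{F}_i \Big]
 = \frac{nz}{Q}\, \bar y \pm \frac{nf^2}{Q}. \]
Here $nz/Q \ge 1$, and $L = o(f^2/z) = o(nf^2/Q)$. Using (\ref{eq:s}), we conclude
that for some $w \ge 0$,
\[ \Ex[h \mid \mc{F}_i] = -2w \bar y \pm \alpha_i, \qquad \text{where }
 \alpha_i = 2rf^2 \Delta(1/z). \]
Moreover $|h| \le 2r^2 f/n$ and $1/n \le L/z$, so (\ref{eq:s}) gives
$h^2 \le \beta_i := 4r^3f^2L\,\Delta(1/z)$.

Fix $j \le m$. We apply Lemma~\ref{lem:cosh} to the single variable $\bar y$, with
\[ \tau = \min(T,j), \qquad a = \frac{5rf^2}{z(j)}, \qquad
 \lambda = \frac{z(j) \log N}{rf^2}. \]
For $i < \tau$ we have $\lambda|h| \le 2rL(\log N)/f = f/(3D) \le 1$. Furthermore
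\[ \lambda a = 5\log N, \qquad \lambda \sum_{i<j} \alpha_i \le 2 \log N, \qquad
 \lambda^2 \sum_{i<j} \beta_i \le \frac{4rLz(j)\log^2 N}{f^2} \le \log N. \]
So the probability that $T = j$ and $\bar y$ violates (\ref{eq:good2}) at that step
is at most $2N^{-2}$. Summing over $j \le m$ completes the proof of
Theorem~\ref{thm:main}. \qed

\section{Unsaturated vertices}
\label{sec:mean}

For Theorem~\ref{thm:mean} we use the potential $\sum_v y_v^2$. No stopping time
is needed, because the following inequality controls the drift however uneven
the degrees are.

\begin{lemma}
\label{lem:amgm}
For all $x_1, \dots, x_r > 0$,
\[ \sum_j (x_j-1)^2 - 2\Big( \sum_j (x_j - 1) \Big)^2 \le (r-1) \sum_j \frac{(x_j-1)^2}{x_j}. \]
\end{lemma}

\begin{proof}
Let $a$, $b$ and $c$ be the averages of the numbers $x_j$, $x_jx_k$ ($j \ne k$)
and $1/x_j$, respectively. After expanding and dividing by $r$, the claim becomes
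\[ ra^2 + (r-1)b + (r-1)c + 1 \ge (3r-1)a. \]
This follows from the AM--GM inequality for $3r-1$ terms, provided that $bc \ge a$.
Now $bc$ is the average of $x_jx_k/x_l$ over all $j \neq k$ and all $l$. The terms
with $l \in \{j,k\}$ have average $a$. The other terms, if there are any, have
average at least $a$, since $x_jx_k/x_l + x_jx_l/x_k \ge 2x_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
We may assume $L \le D$. As in \cite{joel}, we run the algorithm in continuous
time: each remaining edge is selected at rate $1$. This is a finite Markov chain,
and the distribution of $X$ is unchanged. Now let
$p = (1+(r-1)Dt)^{-1/(r-1)}$ and $z = Dp^{r-1}$, so that $p' = -zp$ and
$z' = -(r-1)z^2$. Let $V_t$ be the set of unsaturated vertices at time $t$, put
$y_v = d_v - z$ as before, and define
\[ \nu(t) = \Ex|V_t|, \qquad S(t) = \Ex \sum_{v \in V_t} y_v^2. \]
A vertex $v$ is saturated at rate $d_v = z + y_v$, so the Cauchy--Schwarz
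inequality gives
\begin{equation}
\label{eq:nu}
\nu' \le -z\nu + \sqrt{\nu S}.
\end{equation}
The term $y_v^2$ changes when $v$ is saturated, as $z$ moves, and when $d_v$ drops.
Accordingly,
\[ S' = \Ex \sum_{v \in V_t} \Big[ -d_v y_v^2 + 2(r-1)z^2 y_v
 + \sum_{E \not\ni v} \big( \xi_v(E)^2 - 2y_v \xi_v(E) \big) \Big]. \]
The edges $E \ni v$ contribute only $O(Ld_v)$ to (\ref{eq:key}), so we may
substitute (\ref{eq:key}) here. Its first line and $\xi_v(E) \le rL$ show that the
terms $\xi_v(E)^2$ total $O(L\sum_v d_v^2)$. Writing $y_A = \sum_{v \in A} y_v$ for
each remaining edge $A$, we also have
\[ \sum_{u,v} d_{uv}\, y_v (y_u+y_v) = \sum_A y_A^2 + (r-2)\sum_v d_v y_v^2. \]
Since $y_v^3 = (d_v - z)y_v^2$, the second line of (\ref{eq:key}) now yields
\[ S' = \Ex\Big[ \sum_v d_v y_v^2 - 2\sum_A y_A^2 \Big] - 2(r-1)zS
 + O\big( L(z^2\nu + S) \big). \]
Apply Lemma~\ref{lem:amgm} to the numbers $d_v/z$, $v \in A$, and sum over $A$.
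This bounds the expression in square brackets by $(r-1)z\sum_v y_v^2$. So for some
$K = K(r)$,
\begin{equation}
\label{eq:S}
S' \le -(r-1)zS + KL(z^2\nu + S).
\end{equation}

Let $\Psi = \nu/p + S/(Lz)$, so that $\Psi(0) = N$, and let $p_* = (L/D)^{1/r}$.
While $p \ge p_*$ we have $L \le zp$, and (\ref{eq:nu}) and (\ref{eq:S}) give
\[ \frac{\Psi'}{\Psi} \le \sqrt{Lz/p} + Kzp
 = -p' \left( p_*^{r/2} p^{-1-r/2} + K \right). \]
The integral of the right side up to the time when $p = p_*$ is at most $1+K$.
At that time, therefore,
\[ N\,\Ex[X] \le \nu \le p_* \Psi \le e^{K+1} p_* N. \qedhere \]
\end{proof}

Bennett and Bohman anticipated that passing their barrier would require the
deviations of the degrees to shrink as the process runs. For $r \ge 3$ the last
proof shows that they do so in mean square: the bound $\Psi = O(N)$ gives
$S/(Np) = O(LDp^{r-2})$ for $p \ge p_*$.

\end{document}
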